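\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal E}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Hs}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[On the stability of the even sex ratio]{On the Stability of the Even Sex Ratio for Multiallele Sex Determination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical model in which sex is determined at one autosomal locus with $n$ alleles, the genotype $A_iA_j$ being male with probability $m_{ij}$. Fisher's principle predicts that a $1:1$ sex ratio is stable. The equilibria with this sex ratio are in general not isolated, and the set they form may be singular. We prove, for every $n$ and every matrix $(m_{ij})$, that this set is asymptotically stable and that each nearby orbit converges to one of its points. The individual equilibria are Lyapunov stable, with one exception, complementary sex determination, where they can be unstable. Outside this exception the sex ratio converges exponentially fast if the allele frequencies of the two sexes differ at the equilibrium, and otherwise at the rate $O(t^{-2/3})$, which is sharp. We also prove that every orbit converges when $\frac14\le m_{ij}\le\frac34$. The proofs rest on an inequality for the variance that remains when the parental origin of two alleles is forgotten.
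\end{abstract}

\maketitle

\section{Introduction}

Fisher \cite{Fisher} explained the prevalence of the $1:1$ sex ratio by observing that each sex supplies half of the genes of the next generation, so that genes producing the rarer sex have an advantage. This paper examines his argument in an exact genetic model, studied by Eshel and Feldman \cite{Eshel,EF} and by Karlin and Lessard \cite{KL83,KL84,KL86}.

An individual with genotype $A_iA_j$, $1\le i,j\le n$, is male with probability $m_{ij}=m_{ji}\in[0,1]$ and female with probability $f_{ij}=1-m_{ij}$. Write $M=(m_{ij})$. A {\it state} is a pair $z=(p,q)$ of probability vectors, the allele frequencies in males and in females. Under random mating the fraction of males among the offspring is $w=p\cdot Mq$. If $0<w<1$, the next state is
\begin{equation}\label{model}
\begin{gathered}
\Phi(z)=\Big(\frac{P}{2w},\frac{Q}{2(1-w)}\Big),\quad\text{where}\\
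P_i=\sum_j m_{ij}(p_iq_j+q_ip_j),\qquad Q_i=\sum_j f_{ij}(p_iq_j+q_ip_j).
\end{gathered}
\end{equation}
The {\it support} of $z$ is $\{i:p_i+q_i>0\}$. Every fixed point of $\Phi$ satisfies $p=q$ or $w=\frac12$.

\begin{definition}
A fixed point with $w=\frac12$ is an {\it even equilibrium}. We denote the set of even equilibria by $\E$. An even equilibrium is {\it complementary} if its support splits into two classes so that, with probability one, genotypes formed within a class have one sex and genotypes formed across the classes have the other. It is {\it degenerate} if it is complementary or if $p=q$.
\end{definition}

The set $\E$ typically has dimension $n-2$, so one cannot expect a perturbed population to return to its starting point. The question is whether it stays nearby and returns to an even sex ratio. We answer it with no assumption on $M$. Equilibria on the boundary, and perturbations that introduce new alleles, are included.

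\begin{theorem}\label{main}
Let $n$ and $M$ be arbitrary.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is $\delta>0$ such that each orbit of \eqref{model} starting within $\delta$ of $\E$ is defined for all $t\ge0$, stays within $\epsilon$ of $\E$, and converges to a point of $\E$.
\item[(b)] Every even equilibrium $(p^*,q^*)$ that is not complementary is Lyapunov stable. Nearby orbits converge exponentially fast if $p^*\ne q^*$, and they satisfy $|w_t-\frac12|=O(t^{-2/3})$ if $p^*=q^*$.
\end{enumerate}
\end{theorem}

We also obtain a global result when no genotype is biased by more than $3:1$.

\begin{theorem}\label{global}
Let $n$ be arbitrary and let $\frac14\le m_{ij}\le\frac34$ for all $i,j$. Then every orbit of \eqref{model} converges to a fixed point.
\end{theorem}

We do not prove global convergence for arbitrary $M$.

The two classes of fixed points are described in \cite{EF,KL83}. Those papers analyze the equilibria with $p=q$ and show that a new allele invades them when it moves the sex ratio toward $\frac12$. Karlin and Lessard \cite{KL84} characterized the even equilibria through a level set of a spectral radius function. Curves of even equilibria joining different sex-determining systems were found by Bull and Charnov \cite{BC}. These results indicate an evolutionary tendency toward $\E$, but they do not show that $\E$ attracts. For two alleles the recursion is monotone and its orbits converge \cite{KL86,SZ}, and the monograph \cite{KL86} also treats special multiallele schemes. To our knowledge, the stability of $\E$ for a general matrix with $n\ge3$ has remained open since that work. For two loci even the invasion analysis is more complicated \cite{LFEO}.

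When the two sexes have the same viabilities, mean fitness increases and all orbits converge \cite{LMO,LA}. In \eqref{model}, the analogous quantity $|w-\frac12|$ is not monotone, since a state with $w=\frac12$ can be followed by one with $w\neq\frac12$. Singular sets of equilibria also occur in the diploid game models of Cressman, Hofbauer and Hines \cite{CHH}, who use center manifolds to treat up to three alleles. Those models have a single gene pool.

Near degenerate equilibria we keep all errors proportional to a quantity that vanishes on $\E$, and we choose the Lyapunov function according to the sign of a scalar. Both devices are used for rotating swarms by Kolon, Medynets and Popovici \cite{KMP}. Convergence to a single point is obtained by the \L ojasiewicz length argument, in the discrete form found in \cite{LMO,AMA}.

\subsection{Two explicit configurations.}
The following examples show that Theorem \ref{main}(b) is sharp.

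Let $n=3$, $m_{12}=m_{21}=0$, and $m_{ij}=1$ otherwise. All females are $A_1A_2$, so the states with $q=(\frac12,\frac12,0)$ and $p_3<1$ form an invariant set. On it $2w=1+p_3$, $P_3=p_3$ and $P_1-P_2=p_1-p_2$. Hence
\[
p_3(t)=\frac{p_3(0)}{1+tp_3(0)},\qquad (p_1-p_2)(t)=\frac{(p_1-p_2)(0)}{1+tp_3(0)}.
\]
The states with $p_3=0$ are complementary equilibria, and those with $p_1\ne p_2$ are unstable.

Now let $n=2$, $m_{11}=m_{12}=\frac12$, $m_{22}=\frac34$. The quantities $y=(p_2+q_2)/2$ and $e=2w-1=p_2q_2/2$ evolve by
\[
y'=y-\frac{e^2(1-y)}{1-e^2},\qquad e'=\frac{y^2-e^2}{2(1-e^2)}.
\]
If $0<y_0<1$, then $y_t\to0$ and $y_{t+1}=y_t-(\frac14+o(1))y_t^4$. Thus $w_t-\frac12$ has exact order $t^{-2/3}$ near the even equilibrium $p=q=(1,0)$.

\subsection{Outline.}
Section \ref{coordinates} introduces a vector $r$ that vanishes exactly on $\E$ and obeys a recursion $r'=L(z)r$. In Section \ref{nondeg} we prove the variance inequality and deduce that $L$ has spectral radius less than one at non-degenerate equilibria. Section \ref{lyap} develops a nonlinear version of this argument. Section \ref{deg} treats the degenerate equilibria and completes the proof of Theorem \ref{main}. Theorem \ref{global} is proved in Section \ref{glob}.

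\section{Change of Coordinates}\label{coordinates}

\subsection*{Notation}
We write $|\cdot|$ for the $\ell^1$ norm, $\odot$ for the entrywise product of vectors, and $\one=(1,\dots,1)^T$. A prime denotes the value at $\Phi(z)$, and a subscript $t$ the value at $z_t=\Phi^t(z_0)$. Constants $C,c>0$ may depend on $M$ and may change from line to line.

Let $B_{ij}=2m_{ij}-1\in[-1,1]$. For a state $z$ put
\begin{gather*}
x=\frac{p+q}2,\qquad d=\frac{p-q}2,\qquad G_{ij}=\frac{p_iq_j+q_ip_j}2=x_ix_j-d_id_j,\\
g_i=\sum_jB_{ij}G_{ij},\qquad r=g-d,\qquad e=\sum_ir_i=2w-1,\qquad D=1-e^2 .
\end{gather*}
On the support define $u=d/x$ and $v=g/x$ entrywise. Their entries lie in $[-1,1]$. With $\av\psi=\sum_ix_i\psi_i$ we have $\av u=0$ and $\av v=e$. Finally, set
\[
U=\av{u^2},\qquad \kappa=\av{(v-e)^2}^{1/2},\qquad \Psi=x\cdot Bx .
\]
Since $g=x\odot Bx-d\odot Bd$ and $|d|\le\sqrt U$,
\begin{equation}\label{Bx}
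Bx=v+u\odot Bd\ \text{ on the support},\qquad |(Bd)_i|\le\sqrt U,\qquad|\Psi-e|\le U .
\end{equation}
Exchanging the sexes changes the signs of $B,d,g$ and $r$.

\begin{lemma}\label{ident}
We have $\E=\{z:r=0\}$, and $|z'-z|\le6|r|$ when $|e|\le\frac12$. If $|e|<1$, then
\begin{gather}
x'=\frac{x-eg}D,\qquad d'=\frac{g-ex}D,\qquad x=x'+ed',\qquad g=d'+ex',\label{step}\\
(1-|e|)x_i'\le x_i\le(1+|e|)x_i',\qquad(1-|e|)\kappa^2\le D^2U'\le(1+|e|)\kappa^2.\label{ratio}
\end{gather}
Moreover $r'=L(z)r$, where, with $\bar g=(g+d)/2$,
\[
L(z)=D^{-1}\big(x\one^T-\diag(\bar g)B-\diag(B\bar g)\big).
\]
\end{lemma}

\begin{proof}
We have $P=x+g=p+r$ and $Q=x-g=q-r$. This gives \eqref{step}, together with $p'-p=(r-ep)/(1+e)$ and $q'-q=(eq-r)/(1-e)$. The first two claims and \eqref{ratio} follow. Next, $Dg'=x\odot Bx-g\odot Bg$, so
\[
Dr'=ex+d\odot Bd-g\odot Bg=ex-\bar g\odot Br-r\odot B\bar g.\qedhere
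\]
\end{proof}

Given a state, we regard symmetric arrays $S=(S_{ij})$ as functions of the genotype. They are multiplied entrywise and carry the inner product $(S,T)=\sum G_{ij}S_{ij}T_{ij}$, with norm $\|\cdot\|$. Entries with $G_{ij}=0$ are ignored. The {\it marginal} of $S$ is the vector with entries $\sum_jG_{ij}S_{ij}$. Arrays of the form $\psi_i+\psi_j$ are {\it additive}. An array is orthogonal to all additive arrays exactly when its marginal is zero. We write $S^\perp$ for the component of $S$ orthogonal to the additive arrays.

The constant array $1$ has marginal $x$. If $U<1$, the additive array
\[
A_{ij}=\frac{u_i+u_j}{1-U}\quad\text{has marginal }d,\qquad (A,1)=0,\qquad h^2:=\|A\|^2=\frac{2U}{1-U}.
\]
Thus an array $S$ with marginal $c_1x+c_2d$ equals $c_1+c_2A+S^\perp$.

\begin{lemma}\label{bessel}
{\rm(i)} If $S$ has marginal $x\odot\psi$, then $2\av{(\psi-\av\psi)^2}\le\|S\|^2-\av\psi^2$.

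{\rm(ii)} On $\E$ we have $U\le\frac13$, and a point of $\E$ is determined by $x$.
\end{lemma}

\begin{proof}
After subtracting a constant we may assume $\av\psi=0$. The array $T_{ij}=\psi_i+\psi_j$ satisfies $(S,T)=2\av{\psi^2}$ and $\|T\|^2=2\av{\psi^2}-2\av{u\psi}^2$. The Cauchy--Schwarz inequality gives (i). On $\E$ we can take $S=B$ and $\psi=u$, and the same inequality gives $4U^2\le2U-2U^2$, that is, $U\le\frac13$.

Suppose two even equilibria have coordinates $(x,u)$ and $(x,\hat u)$. Put $y=u-\hat u$ and $\bar u=(u+\hat u)/2$. Subtracting the two equations $g=d$ yields $y_i=-\sum_jx_jB_{ij}(y_i\bar u_j+\bar u_iy_j)$. Part (i), applied at the state $p=q=x$, gives $2\av{y^2}\le4\av{y^2}\av{\bar u^2}\le\frac43\av{y^2}$. Hence $y=0$.
\end{proof}

We also need a \L ojasiewicz inequality. Inequalities of the type \eqref{quad} below go back to \cite{LMO}.

\begin{lemma}\label{loj}
For each $e_*\in\mathbb R$ there are $C,\delta>0$ such that every state with $\min(|e-e_*|,|\Psi-e_*|)\le\delta$ satisfies
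$|e-e_*|+|\Psi-e_*|\le C(\kappa^2+U)^{2/3}$.
\end{lemma}

\begin{proof}
Let $K=B-e_*\one\one^T$ and $\lambda=\av{(Kx)^2}^{1/3}$. We claim that
\begin{equation}\label{quad}
|x\cdot Kx|\le C\lambda^2 .
\end{equation}
We may assume $\lambda>0$. Let $I=\{i:|(Kx)_i|\le\lambda\}$. Then $x_i\le\lambda$ for $i\notin I$, and $\sum_{i\notin I}x_i|(Kx)_i|\le\lambda^2$. Consider the polytope of probability vectors $\hat x$ with $(K\hat x)_i=0$ for $i\in I$ and $\hat x_i=0$ for $i\notin I$. If it is empty, $\lambda$ is bounded below by compactness, and \eqref{quad} is trivial. Otherwise we use Hoffman's theorem \cite{Hoffman}: the distance to the nonempty solution set of a fixed system of linear equations and inequalities is at most a constant times the largest violation. It provides $\hat x$ in the polytope with $\xi=x-\hat x=O(\lambda)$. Since $\hat x\cdot K\hat x=0$,
\[
x\cdot Kx=\xi\cdot K\xi+2\sum_{i\notin I}x_i(Kx-K\xi)_i=O(\lambda^2).
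\]
There are finitely many sets $I$, so \eqref{quad} follows.

Let $\mu$ be the minimum in the statement. By \eqref{Bx} and \eqref{quad}, $\mu\le C(\kappa+2U+\mu)^{4/3}$. For small $\mu$ this implies $\mu\le C(\kappa+U)^{4/3}$. Now use $|\Psi-e|\le U$.
\end{proof}

We will combine this lemma with the following consequence of concavity. If $\Lambda_t\ge0$ is nonincreasing and $0<\theta<1$, then
\begin{equation}\label{length}
\sum_{t:\,\Lambda_t>0}\frac{\Lambda_t-\Lambda_{t+1}}{\Lambda_t^{\theta}}\le\frac{\Lambda_0^{1-\theta}}{1-\theta}.
\end{equation}

\section{Stability of Non-Degenerate Even Equilibria}\label{nondeg}

We begin with two inequalities that do not require the state to be an equilibrium.

\begin{lemma}\label{moment}
Let $\nu_i=x_i(1-u_i^2)$. For every vector $\gamma$,
\[
\Big(\sum\nu_iu_i\gamma_i\Big)^2-\sum\nu_iu_i\,\sum\nu_iu_i\gamma_i^2\le U(1-U)\sum\nu_i\gamma_i^2 .
\]
\end{lemma}

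\begin{proof}
Assume $U>0$. By continuity, replacing $u$ by $\lambda u$ with $\lambda\uparrow1$, we may assume that all $|u_i|<1$. Put $\mu=\av{u^3}=-\sum\nu_iu_i$, and define
\[
k(y)=1-U-\mu y/U,\qquad\chi(y)=k(y)-(1-y^2)=y^2-\mu y/U-U .
\]
Since $Uk(\pm1)=\av{(1\mp u)(u\pm U)^2}>0$, the affine function $k$ is positive on $[-1,1]$, and $\chi$ has two roots in $(-1,1)$. Also $\av{\chi(u)}=\av{u\chi(u)}=0$.

The function $\phi(y)=y^2/k(y)$ is convex on $[-1,1]$. If $\ell$ is its affine interpolant at the roots of $\chi$, then $(\phi-\ell)\chi\ge0$ there. Hence $\av{\phi(u)\chi(u)}\ge0$, which says that $\sum\nu_iu_i^2/k(u_i)\le U$. By the Cauchy--Schwarz inequality, $(\sum\nu_iu_i\gamma_i)^2\le U\sum\nu_ik(u_i)\gamma_i^2$. This is the claim.
\end{proof}

In the next lemma, $\alpha_i+\beta_j$ is a function of the paternal allele $i$ and the maternal allele $j$, and $\sigma$ is its conditional expectation given the unordered genotype.

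\begin{lemma}\label{key}
Let $U<1$. Suppose $p\cdot\alpha=q\cdot\beta=0$ and $p\odot\alpha+q\odot\beta=2\ep d$ for some $\ep\in\mathbb R$. Put
\[
2s=\sum p_i\alpha_i^2+\sum q_i\beta_i^2,\qquad
\sigma_{ij}=\frac{p_iq_j(\alpha_i+\beta_j)+q_ip_j(\alpha_j+\beta_i)}{2G_{ij}},\qquad N=\|\sigma^\perp\|.
\]
Then $\sigma=\ep A+\sigma^\perp$, and:
\begin{enumerate}
\item[(i)] $\ep^2U\le s$ and $N^2\le4Us$;
\item[(ii)] $N^2+|\ep|N\sqrt{b^2-h^2}\le bs$ for every $b\ge h$;
\item[(iii)] $|\ep(B,\sigma^\perp)|\le\tau(x)s$, where $\tau(x)$ is the spectral norm of the matrix $(\sqrt{x_i}B_{ij}\sqrt{x_j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The marginal of $\sigma$ is $\ep d$, so $\sigma=\ep A+\sigma^\perp$. Set
\[
\tilde\alpha=\alpha-\ep\frac{u-U}{1-U},\qquad\tilde\beta=\beta-\ep\frac{u+U}{1-U},\qquad \varsigma^2=\sum p_i\tilde\alpha_i^2+\sum q_i\tilde\beta_i^2 .
\]
Then $p\cdot\tilde\alpha=q\cdot\tilde\beta=0$ and $p\odot\tilde\alpha=-q\odot\tilde\beta=:\xi$. The conditional expectation of $\tilde\alpha_i+\tilde\beta_j=\alpha_i+\beta_j-\ep A_{ij}$ is $\sigma^\perp$. In particular this function is orthogonal to $A$ for the weights $p_iq_j$, and so
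\begin{equation}\label{pyth}
2s=\varsigma^2+\ep^2h^2 .
\end{equation}

Let $\gamma=\tilde\alpha-\tilde\beta$. Then $\xi=\nu\odot\gamma/2$. It follows that $\sum\nu_i\gamma_i=0$ and $\Gamma:=\sum\nu_i\gamma_i^2=2\varsigma^2$. The mean conditional variance of $\tilde\alpha_i+\tilde\beta_j$ is
\[
\varsigma^2-N^2=\frac12\sum_{i,j}\frac{p_iq_j\,q_ip_j}{p_iq_j+q_ip_j}(\gamma_i-\gamma_j)^2=\frac14\sum_{i,j}\frac{\nu_i\nu_j(\gamma_i-\gamma_j)^2}{1-u_iu_j},
\]
where terms with $\nu_i\nu_j=0$ are omitted. We have $\sum\nu_i\nu_j(\gamma_i-\gamma_j)^2=2(1-U)\Gamma$, and Lemma \ref{moment} gives
\[
\sum_{i,j}\nu_i\nu_j(1-u_iu_j)(\gamma_i-\gamma_j)^2\le2(1-U)(1+U)\Gamma .
\]
By the Cauchy--Schwarz inequality, $\varsigma^2-N^2\ge\varsigma^2(1-U)/(1+U)$. Equivalently,
\begin{equation}\label{contr}
N^2\le\frac{2U}{1+U}\varsigma^2=\frac{h^2}{1+h^2}\varsigma^2 .
\end{equation}
Part (i) follows from \eqref{pyth} and \eqref{contr}. In (ii) we may assume $b>0$. By \eqref{contr} and the arithmetic--geometric mean inequality, the left side is at most
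\[
\frac b2\ep^2h^2+\frac{2bh^2+b^2-h^2}{2b(1+h^2)}\varsigma^2=bs-\frac{h^2(1-b)^2}{2b(1+h^2)}\varsigma^2 .
\]
Finally, $(B,\sigma^\perp)=-2\xi\cdot Bd$ and $\sum\xi_i^2/x_i\le\varsigma^2/2$. Hence $|(B,\sigma^\perp)|\le\tau(x)h\varsigma$, and (iii) follows from \eqref{pyth}.
\end{proof}

\begin{proposition}\label{spectrum}
At a non-degenerate even equilibrium, $L$ has spectral radius less than one.
\end{proposition}

\begin{proof}
Here $L=x\one^T-\diag(d)B-\diag(Bd)$, $P=p$ and $Q=q$. Call $(i,j)$ a {\it male pair} if $m_{ij}G_{ij}>0$ and a {\it female pair} if $f_{ij}G_{ij}>0$.

{\it Alleles missing from one or both sexes.} If $x_i=0$, then $(Ly)_i=-(Bd)_iy_i$, and $|(Bd)_i|\le1/\sqrt3$. We may therefore restrict $L$ to vectors $y$ that vanish off the support. Let $Y=\{i:q_i=0<p_i\}$ and $W=\{i:p_i=0<q_i\}$. For $i\in Y$, the equation $Q_i=0$ shows that $m_{ij}=1$ for all $j\in\supp q$. Substitution gives
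\[
(Ly)_i=\sum_{j\in Y}f_{ij}(p_iy_j+y_ip_j),\qquad i\in Y.
\]
This block is nonnegative, and its $i$th column sum is $2\sum_{j\in Y}f_{ij}p_j\le2p(Y)$, where $p(Y)=\sum_{j\in Y}p_j$. For $j\in\supp q$,
\begin{equation}\label{half}
p_j=P_j\ge q_j(Mp)_j\ge q_j\,p(Y).
\end{equation}
Summing over $j$, we get $p(Y)\le\frac12$.

Suppose the block has spectral radius at least one, and take a nonnegative Perron vector $y$. The column sums force $p(Y)=\frac12$, and $f_{ij}=1$ whenever $y_i>0$ and $j\in Y$. Then $y$ is positive on $Y$, so $f_{ij}=1$ on $Y\times Y$. Equality in \eqref{half} shows that $p_j>0$ on $\supp q$ and that $m_{jk}=0$ for $j,k\in\supp q$. The equilibrium is then complementary, contrary to the hypothesis. The same argument applies to $W$. It remains to study $L$ on the invariant subspace
\[
\Hs=\{y:\ y_i=0\text{ whenever }p_iq_i=0\}.
\]

{\it A quadratic form that does not increase.} For $y\in\Hs$ put $\ep=\sum y_i$, $\alpha=\ep-y/p$ on $\supp p$, and $\beta=y/q-\ep$ on $\supp q$. Lemma \ref{key} applies, and $G_{ij}\sigma_{ij}=y_id_j+d_iy_j$. The quadratic form $H(y)=\ep^2+2s$ is positive definite on $\Hs$.

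Let $\mu=(B,\sigma)$, and let $\hat\ep,\hat\alpha,\hat\beta$ be the quantities attached to $Ly$. The vector $\ep x-Ly$ is the marginal of $B\sigma$, and $\ep d$ is the marginal of $\sigma$. Therefore $\hat\ep=\ep-\mu$ and
\[
p_i\hat\alpha_i=\sum_j2m_{ij}G_{ij}(\sigma_{ij}-\mu),\qquad q_i\hat\beta_i=\sum_j2f_{ij}G_{ij}(\sigma_{ij}+\mu).
\]
The probability weights $2m_{ij}G_{ij}$ and $2f_{ij}G_{ij}$ have row sums $p_i$ and $q_i$, and they give $\sigma$ the means $\mu$ and $-\mu$. Jensen's inequality yields
\begin{equation}\label{jensen}
H(Ly)\le(\ep-\mu)^2+2\|\sigma\|^2-2\mu^2 .
\end{equation}
The marginal of $B$ is $d$, so $B=A+B^\perp$ and $\|B^\perp\|^2\le1-h^2$. Substituting $\mu=\ep h^2+(B^\perp,\sigma^\perp)$ and $\|\sigma\|^2=\ep^2h^2+N^2$, and using Lemma \ref{key}(ii) with $b=1$, we obtain
\[
H(Ly)\le\ep^2-\mu^2+2\big(N^2+|\ep|N\sqrt{1-h^2}\big)\le H(y)-\mu^2 .
\]

{\it The case of equality.} It suffices to show that $H(L^2y)<H(y)$ for $y\ne0$. Suppose instead that $H(L^2y)=H(Ly)=H(y)>0$. Then $\mu=0$ and \eqref{jensen} is an equality. Thus $\hat\alpha_i=\sigma_{ij}=\hat\alpha_j$ on male pairs and $\hat\beta_i=\sigma_{ij}=\hat\beta_j$ on female pairs.

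Either the male pairs or the female pairs form a connected graph on the support. Indeed, if $Y\ne\emptyset$, then every pair in $Y\times\supp q$ is male, and the case $W\neq\emptyset$ is symmetric. If both sets are empty, every pair is male or female, and a graph or its complement is connected. So $\hat\alpha$ or $\hat\beta$ is constant, and hence zero. Exchanging the sexes if necessary and rescaling $y$, we may assume that $Ly=q$.

Now $q\in\Hs$, so $W=\emptyset$, and $\hat\alpha=1-q/p$ takes equal values on male pairs. This forces $Y=\emptyset$. Put $\phi=p/q$. On male pairs $q_ip_j=p_iq_j$, so $P=p$ gives $(Mq)_i=\frac12$ on the support. Consequently $Lq=x-d\odot Bq-q\odot Bd=x-g=q$. We can therefore apply the equality conditions to the vector $q$, for which $\sigma_{ij}=1-2/(\phi_i+\phi_j)$ and $\hat\beta=0$. They give
\[
\phi_i=\phi_j\ \text{ on male pairs},\qquad\phi_i+\phi_j=2\ \text{ on female pairs}.
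\]
Since $p\ne q$, the function $\phi$ is not constant. Any two of its distinct values have sum $2$, so it takes exactly two values, neither equal to $1$. Its level sets make the equilibrium complementary, a contradiction.
\end{proof}

\begin{corollary}\label{regular}
Let $z^*$ be a non-degenerate even equilibrium. There are $C>0$ and $\lambda<1$ such that every orbit starting close enough to $z^*$ satisfies $|r_t|\le C\lambda^t|r_0|$ and converges exponentially fast to a point of $\E$. The point $z^*$ is Lyapunov stable.
\end{corollary}

\begin{proof}
Choose a norm in which $L(z)$ has norm at most $\lambda<1$ on a neighborhood of $z^*$. While the orbit stays there, Lemma \ref{ident} gives the bound on $r_t$ and bounds the distance traveled by $C|r_0|$. Since $r_0\to0$ as $z_0\to z^*$, an orbit starting close enough to $z^*$ never leaves.
\end{proof}

\section{A Lyapunov Function Comparing Successive Generations}\label{lyap}

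At degenerate equilibria $L$ has the eigenvalue $1$, and we need a nonlinear counterpart of the form $H$. With the convention $0/0=0$, define
\[
V(z)=\Big(\sum_i\frac{p_i^2}{P_i}\Big)\Big(\sum_i\frac{q_i^2}{Q_i}\Big)\in[1,\infty].
\]
The Cauchy--Schwarz inequality gives $V\ge1/D\ge1+e^2$.

\subsection*{Notation}
We consider one step $z=\Phi(z^-)$ with $V(z^-)<\infty$. Quantities without a superscript, and all inner products, refer to $z$. Put
\[
\ep=e(z^-),\quad a=|\ep|,\quad D_\ep=1-\ep^2,\quad\alpha=\frac{p^-}p-1,\quad\beta=\frac{q^-}q-1,\quad R=\frac{G^-}G .
\]
Since $V(z^-)<\infty$, each numerator vanishes where its denominator does. By \eqref{step}, $p\odot\alpha+q\odot\beta=2\ep d$. We take $s,\sigma,N$ from Lemma \ref{key}. Along an orbit, $s_t$ refers to the step from $z_t$ to $z_{t+1}$. Note that
\begin{equation}\label{Vold}
1+2s\le D_\ep V(z^-)=\Big(1+\sum p_i\alpha_i^2\Big)\Big(1+\sum q_i\beta_i^2\Big)\le(1+s)^2 .
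\end{equation}
The array $R$ is the conditional expectation of $(1+\alpha_i)(1+\beta_j)$. Thus $R=1+\sigma+\sigma_2$, where $\sigma_2$, the conditional expectation of $\alpha_i\beta_j$, has marginal zero. By Jensen's inequality,
\begin{equation}\label{N2}
N_2:=\|\sigma_2\|\le s,\qquad1+\|R-1\|^2=\|R\|^2\le(1+s)^2 .
\end{equation}

\begin{proposition}\label{Vstep}
Let $U<1$, and define $J$ by $D_\ep J=\|R^\perp\|^2-\ep(R^\perp,BR)$. Then $1+J\ge0$ and $D_\ep V(z)\le(1+J)^2$. If $b\ge0$ and $b^2\ge\|BR\|^2-\ep^2$, then $b\ge h$ and
\begin{equation}\label{J}
D_\ep J\le N^2+aN\sqrt{b^2-h^2}+N_2(2N+N_2+ab).
\end{equation}
\end{proposition}

\begin{proof}
We have $(1+\ep)p_i=\sum_j2m_{ij}G_{ij}R_{ij}$ and $P_i=\sum_j2m_{ij}G_{ij}$, with similar formulas for the females. The Cauchy--Schwarz inequality gives
\[
(1+\ep)^2\sum\frac{p_i^2}{P_i}\le K+K_B,\qquad(1-\ep)^2\sum\frac{q_i^2}{Q_i}\le K-K_B,
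\]
where $K=\|R\|^2$ and $K_B=(R,BR)$. Hence
\[
D_\ep^3V(z)\le D_\ep(K^2-K_B^2)\le(K-\ep K_B)^2 .
\]
By \eqref{step}, the marginals of $R$ and $BR$ are $x+\ep d$ and $d+\ep x$. So
\[
R=1+\ep A+R^\perp,\qquad BR=\ep+A+(BR)^\perp .
\]
It follows that $0\le K-\ep K_B=D_\ep(1+J)$, and that $\|(BR)^\perp\|^2\le b^2-h^2$. Since $\|R^\perp\|\le N+N_2$, we obtain \eqref{J}.
\end{proof}

The first consequence is an almost monotonicity property, valid for every $M$.

\begin{corollary}\label{almost}
If $U\le\frac1{10}$ and $V(z^-)-1$ is below a suitable absolute constant, then
\[
V(z)-1\le(1+C|\ep|U)\,(V(z^-)-1).
\]
\end{corollary}

\begin{proof}
Let $\rho^2=V(z^-)-1$. Then $a\le\rho$, $2s\le\rho^2$, and we can take $b=1+\rho$. By \eqref{N2}, \eqref{J} and Lemma \ref{key},
\[
J\le N^2+aN\sqrt{b^2-h^2}+C\rho s\le(1+C\rho)s .
\]
Together with \eqref{Vold}, this gives $V(z)-V(z^-)\le C\rho s$. If $s\le25a^2U$, the right side is at most $C\rho^2aU$, as required. If $s>25a^2U$, Lemma \ref{key}(i) gives $N^2\le0.4s$ and $aN\le0.4s$. Then $J\le(0.8+C\rho)s$, and $V(z)\le V(z^-)$ for small $\rho$.
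\end{proof}

\begin{corollary}\label{strict}
Let $z^*$ be an even equilibrium with $p^*=q^*$ that is not complementary. There is $c>0$ such that $V(z^-)-V(z)\ge cs$ whenever $z$ is close enough to $z^*$ and $V(z^-)$ is close enough to $1$.
\end{corollary}

\begin{proof}
If $\sum x_i^*\phi_i^2=1$, then $|\sum x_i^*x_j^*B_{ij}\phi_i\phi_j|\le(\sum x_i^*|\phi_i|)^2\le1$. Equality throughout requires $|\phi_i|=1$ and $B=\pm\phi\phi^T$ on the support, which would make $z^*$ complementary. Thus $\tau(x^*)<1$. Writing $BR=B+B(R-1)$ and using Lemma \ref{key} and \eqref{N2}, we get
\[
D_\ep J\le(N+s)^2+\tau(x)s+as+a(N+s)\|R-1\|=(\tau(x^*)+o(1))s,
\]
because $U,a,s\to0$. Now compare Proposition \ref{Vstep} with \eqref{Vold}.
\end{proof}

The function $V$ need not be continuous at the boundary of the state space. One step of the dynamics removes this difficulty.

\begin{lemma}\label{cont}
If $z^*\in\E$ and $\supp p^*=\supp q^*$, then $V(\Phi(z^-))\to1$ as $z^-\to z^*$.
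\end{lemma}

\begin{proof}
Let $z=\Phi(z^-)$. We do not assume here that $V(z^-)$ is finite. If $x_i^*>0$, then $p_i^2/P_i\to p_i^*$. Let $x_i^*=0$. If $(Mq^*)_i>0$, then $p_i^2/P_i\le p_i/(Mq)_i\to0$. Otherwise $(Mx^*)_i=0$. From $G^-_{ij}\le2x_i^-x_j^-\le8x_ix_j$ we get $p_i\le Cx_i(Mx)_i$, so $p_i\le q_i$ near $z^*$. Then $P_i\ge2p_i(Mx)_i$, and $p_i^2/P_i\le Cx_i\to0$. The second factor of $V$ is treated in the same way.
\end{proof}

\begin{lemma}\label{conv}
Let $z_0,\dots,z_T$, with $T\le\infty$, be an orbit such that $|e_t|\le\frac12$, $U_t<1$, $V_0<\infty$, and $V_t-V_{t+1}\ge cs_t$ for $t<T$.
\begin{enumerate}
\item[(i)] If $V_0-1$ is small enough, then $\sum_{t<T}|z_{t+1}-z_t|\le C(V_0-1)^{1/8}$ and $V_t-1\le Ct^{-4/3}$.
\item[(ii)] If $T=\infty$, the orbit converges.
\end{enumerate}
\end{lemma}

\begin{proof}
In each step $p^--p=p\odot\alpha$, $q^--q=q\odot\beta$, and $2(d-d^-)=q\odot\beta-p\odot\alpha$. Hence $|z-z^-|\le2\sqrt s$ and $\sum(d_i-d_i^-)^2/x_i\le s$. With \eqref{ratio}, Lemma \ref{key}(i) and \eqref{Vold}, this gives
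\begin{equation}\label{aux}
\kappa_t^2+U_t\le C(U_{t+1}+s_t),\qquad e_t^2U_{t+1}\le s_t,\qquad0\le V_t-1/D_t\le Cs_t .
\end{equation}

If $V_0-1$ is small, Lemma \ref{loj} applies with $e_*=0$ and yields $|e_t|^{7/2}\le Cs_t$. So $(V_t-1)^{7/4}\le Cs_t\le C(V_t-V_{t+1})$, which implies the rate in (i). It also gives $V_t-V_{t+1}\ge c\sqrt{s_t}\,(V_t-1)^{7/8}$, and \eqref{length} bounds the length.

For (ii), let $V_\infty=\lim V_t$. By (i) we may assume $V_\infty>1$. Since $s_t\to0$, we have $e_{t+1}-e_t\to0$ and $1/D_t\to V_\infty$. So $e_t$ has a limit $e_*\ne0$. For large $t$, \eqref{aux} and Lemma \ref{loj} give
\[
V_t-V_\infty\le C(|e_t-e_*|+s_t)\le Cs_t^{2/3}.
\]
Now \eqref{length}, with $\theta=\frac34$, shows that $\sum\sqrt{s_t}<\infty$.
\end{proof}

\section{Stability of Degenerate Even Equilibria}\label{deg}

Denote the set of degenerate even equilibria by $\Sg$. It is compact, because there are finitely many ways to choose two classes of alleles. The argument has four steps, one in each subsection.
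\begin{enumerate}
\item Near $\Sg$, either $r_t$ decays geometrically or $e_t$ acquires a fixed sign.
\item In the second case, a corrected version of $\Psi$ is monotone.
\item The vector $r_t$ stays small, even if the orbit drifts along $\Sg$.
\item We combine these facts with the results of Sections \ref{nondeg} and \ref{lyap}.
\end{enumerate}

\subsection{The sign of the bias.}

\begin{lemma}\label{degspec}
At a point of $\Sg$, the matrix $L$ has $1$ as a simple eigenvalue, with an eigenvector whose entries have nonzero sum. Its other eigenvalues have modulus at most $1/\sqrt3$. If $U<\frac13$ at this point, then $\supp p=\supp q$.
\end{lemma}

\begin{proof}
If $p=q$, then $L=x\one^T$. At a complementary equilibrium we may assume, after exchanging the sexes, that $B_{ij}=\zeta_i\zeta_j$ on the support, with $\zeta_i=\pm1$. Each female carries one allele from each class, so $\zeta\cdot q=0$. Put $\vartheta=\zeta\cdot p$. The equation $P=p$ gives $p_i=(1+\vartheta\zeta_i)q_i$. Hence $U=\vartheta^2/(4-\vartheta^2)$, which proves the last claim.

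The alleles off the support contribute the eigenvalues $-(Bd)_i$. On the support,
\[
Ly=(\one\cdot y)x-(\zeta\cdot y)\,\zeta\odot d-\tfrac\vartheta2\,\zeta\odot y .
\]
The subspace $\one\cdot y=\zeta\cdot y=0$ is invariant, with eigenvalues $\pm\vartheta/2$. On the quotient, $\one\cdot Ly=\one\cdot y-\vartheta\,\zeta\cdot y$ and $\zeta\cdot Ly=0$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{cone}
For every small enough open neighborhood $\Nb$ of $\Sg$, each orbit segment $z_0,\dots,z_T$ in $\Nb$, $T\le\infty$, consists of two consecutive parts, either of which may be empty. On the first part, and at the initial point of the second, $|r_t|\le C(3/4)^t|r_0|$. The second part is {\rm aligned}, meaning that on it
\[
e_t\text{ has constant sign},\qquad|r_t|\le C|e_t|,\qquad|e_{t+1}|\le2|e_t| .
\]
\end{lemma}

\begin{proof}
On a compact neighborhood of $\Sg$, the matrix $L(z)$ has a simple eigenvalue near $1$, and its other eigenvalues have modulus at most $0.6$. Normalize the right and left eigenvectors of the first by $\one\cdot\xi_z=\ell_z\cdot\xi_z=1$. The seminorm
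\[
|y|_z=\sum_{j\ge0}(3/2)^j\,\big|L(z)^j\big(y-(\ell_z\cdot y)\xi_z\big)\big|
\]
depends continuously on $z$ and satisfies $|L(z)y|_z\le\frac23|y|_z$. Put $a_t=\ell_{z_t}\cdot r_t$ and $b_t=|r_t|_{z_t}$. Then $|a_t|+b_t$ is uniformly comparable to $|r_t|$, and $|e_t-a_t|\le b_t$. Since $\Phi$ is the identity on $\Sg$, uniform continuity gives, for small $\Nb$,
\[
|a_{t+1}-a_t|\le\tfrac1{100}(|a_t|+b_t),\qquad b_{t+1}\le\tfrac23b_t+\tfrac1{100}(|a_t|+b_t).
\]
While $|a_t|<4b_t$, we have $b_{t+1}\le\frac34b_t$. Once $|a_t|\ge4b_t$, this inequality persists and $|a_{t+1}-a_t|\le|a_t|/80$. The claims follow.
\end{proof}

We fix such an $\Nb$, small enough that the following also hold on it:
\begin{equation}\label{nbhd}
|e|\le\min(\tfrac1{200},\delta),\qquad\sqrt U\le0.58,\qquad|U'-U|\le\tfrac1{60},\qquad U\ge\tfrac1{30}\Rightarrow\kappa^2\ge\tfrac1{40}.
\end{equation}
Here $\delta$ comes from Lemma \ref{loj} with $e_*=0$. This is possible because $U$ is a Lipschitz function of $z$, $U\le\frac13$ on $\E$, and $\kappa\ge\sqrt U-\av{(v-u)^2}^{1/2}\ge\sqrt U-\sqrt{2|r|}$.

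\subsection{Descent along aligned orbits.}

\begin{lemma}\label{descent}
Let $k_t=|e_t|\kappa_t^2$. On every aligned segment in $\Nb$ we have $\sum k_t\le30$. An infinite aligned orbit in $\Nb$ converges to a point of $\E$.
\end{lemma}

\begin{proof}
Exchanging the sexes if necessary, assume $e_t\ge0$. By \eqref{Bx} and \eqref{step},
\[
\Psi'-\Psi=-2e\,d'\cdot Bx+e^2\,d'\cdot Bd',\qquad D\,d'\cdot Bx\ge\kappa^2-\kappa U,\qquad|d'|\le\kappa/D .
\]
For $t\ge1$, \eqref{ratio} and \eqref{nbhd} give $U_t/D_t\le0.6\kappa_{t-1}$. Since $e_t\le2e_{t-1}$,
\[
\Psi_{t+1}-\Psi_t\le-1.99k_t+1.2e_t\kappa_t\kappa_{t-1}\le-1.99k_t+0.85(k_t+k_{t-1}).
\]
Thus $\Lambda_t=\Psi_t+k_{t-1}\in[-1,2]$ satisfies
\begin{equation}\label{dec}
\Lambda_t-\Lambda_{t+1}\ge(k_t+k_{t-1})/10,
\end{equation}
which proves the first claim.

On an infinite orbit $k_t\to0$, so $\Lambda_t$ and $\Psi_t$ have a common limit $\Lambda_\infty$. For large $t$, Lemma \ref{loj} gives $\Lambda_t-\Lambda_\infty\le C(\kappa_t+\kappa_{t-1})^{4/3}$. Also $|x_{t+1}-x_t|\le e_t\kappa_t/D_t$. By \eqref{dec},
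\[
\Lambda_t-\Lambda_{t+1}\ge c\,e_t\kappa_t(\kappa_t+\kappa_{t-1})\ge c\,|x_{t+1}-x_t|\,(\Lambda_t-\Lambda_\infty)^{3/4}.
\]
So $x_t$ converges, by \eqref{length}. (If $\Lambda_t=\Lambda_\infty$ for some $t$, then $x_t$ is eventually constant by \eqref{dec}.) Lemma \ref{loj} with $e_*=0$ gives $e_t^{5/2}\le C(k_t+k_{t-1})$, so $e_t\to0$ and $r_t\to0$. All limit points of the orbit therefore lie in $\E$ and have the same $x$. By Lemma \ref{bessel}(ii) there is only one.
\end{proof}

\subsection{Control of the drift.}

\begin{proposition}\label{drift}
For every $\epsilon>0$ there is $\delta>0$ such that each orbit segment in $\Nb$ with $|r_0|\le\delta$ satisfies $|r_t|\le\epsilon$ throughout.
\end{proposition}

\begin{proof}
By Lemma \ref{cone} it suffices to consider aligned segments. Let $\tilde U_t$ be the point of $[\frac1{20},\frac1{10}]$ nearest to $U_t$. By \eqref{nbhd}, either $\tilde U_{t+1}=\tilde U_t$ or $\kappa_t^2\ge\frac1{40}$. Since $|U_{t+1}-U_t|\le C|r_t|\le C|e_t|$, in both cases $|\tilde U_{t+1}-\tilde U_t|\le Ck_t$. By Lemma \ref{descent}, $U_t$ crosses this interval a bounded number of times. So the segment splits into a bounded number of pieces, on each of which either $U_t\ge\frac1{20}$ throughout or $U_t\le\frac1{10}$ throughout. As $|r_{t+1}|\le C|r_t|$, it is enough to prove the proposition for pieces of each type.

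Suppose it fails for one type. Then there is a sequence of such pieces with $r_0\to0$, each containing a time $T\ge1$ with $|e_T|\ge\epsilon_0$, where $\epsilon_0>0$ is fixed. Passing to a subsequence, we have $z_0\to z^*\in\E$. By Corollary \ref{regular}, $z^*\in\Sg$.

Suppose first that $U_t\ge\frac1{20}$. Then $z^*$ is complementary, and $\sum|e_t|\le40\sum k_t\le C$. By \eqref{ratio}, each allele frequency $x_i$ grows by a bounded factor along a piece. So any limit point $\hat z$ of the states $z_{T-1}$ has its support inside that of $z^*$, where $B=\pm\zeta\zeta^T$. One sex among the offspring of $\hat z$ carries one allele from each class. Therefore $e=\pm(\zeta\cdot p)(\zeta\cdot q)=0$ at $\Phi(\hat z)$. This contradicts $|e_T|\ge\epsilon_0$.

Suppose next that $U_t\le\frac1{10}$. Lemmas \ref{degspec} and \ref{cont} give $V_1\to1$. Since $|e_t|U_{t+1}\le2k_t$, Corollary \ref{almost} applies inductively and yields
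\[
e_T^2\le V_T-1\le(V_1-1)\exp\Big(C\sum k_t\Big)\to0,
\]
again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}
The set $\E\setminus\Nb$ is compact and consists of non-degenerate equilibria. By Corollary \ref{regular}, it has a neighborhood $\mathcal K$ from which all orbits converge to points of $\E$ and satisfy $|r_t|\le C|r_0|$. The continuous function $|r|$ vanishes exactly on $\E$, so every state with small $|r|$ lies in $\Nb\cup\mathcal K$.

Let $|r_0|$ be small and $z_0\in\Nb$. By Proposition \ref{drift}, $|r_t|$ remains small up to and including the first exit from $\Nb$. If there is such an exit, the orbit is then in $\mathcal K$. If there is none, the orbit converges to a point of $\E$ by Lemmas \ref{ident}, \ref{cone} and \ref{descent}. In all cases $\sup_t|r_t|\to0$ as $|r_0|\to0$. This proves (a).

For $p^*\ne q^*$, part (b) is Corollary \ref{regular}. Let $p^*=q^*$, with $z^*$ not complementary. As $z_0\to z^*$, we have $z_1\to z^*$, and $V_1\to1$ by Lemma \ref{cont}. While the orbit remains near $z^*$, Corollary \ref{strict} applies. Lemma \ref{conv}(i) then bounds the distance traveled after time $1$ by $C(V_1-1)^{1/8}$. Hence an orbit starting close enough to $z^*$ never leaves, and $z^*$ is Lyapunov stable. The same lemma gives $e_t^2\le V_t-1=O(t^{-4/3})$. \qed

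\section{Global Convergence}\label{glob}

In this section $|B_{ij}|\le\frac12$. Then $|e|\le\frac12$ and $|v_i|\le\frac12$ at every state, and $V$ is finite. We keep the notation of Section \ref{lyap} for a step $z=\Phi(z^-)$. We first show that the steps of every orbit become small enough for Proposition \ref{Vstep} to give strict decrease of $V$.

\begin{lemma}\label{apriori}
In every step, $|u_i|\le0.8$, $x_i^-\le1.08x_i$, and
\[
U\le0.135D_\ep^2,\qquad a^2U\le0.012,\qquad a^2\sqrt U\le0.046 .
\]
\end{lemma}

\begin{proof}
By \eqref{step}, $u_i=(v_i^--\ep)/(1-\ep v_i^-)$, which gives the first bound. Also
\[
x_i^-/x_i=D_\ep/(1-\ep v_i^-)\le(1-a^2)/(1-a/2)\le1.08 .
\]
Lemma \ref{bessel}(i), applied to $B$ at $z^-$, gives $2(\kappa^-)^2\le\frac14-a^2$. Therefore
\[
U\le\frac{(\kappa^-)^2}{D_\ep^2}\max_i\frac{x_i^-}{x_i}\le\frac{1-4a^2}{4(1-a^2)(2-a)}.
\]
On $[0,\frac12]$ we have $(1-a^2)^3\ge1-3a^2$ and $a^3\ge0.4a^2-0.04a$. Hence
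\[
0.54(1-a^2)^3(2-a)-(1-4a^2)\ge0.08-0.605a+1.408a^2>0,
\]
which gives $U\le0.135D_\ep^2$. The last two bounds follow from $a^2(1-4a^2)\le0.072(1-a^2)$ and $a^4(1-4a^2)\le\frac1{108}$.
\end{proof}

\begin{lemma}\label{absorb}
In all sufficiently late steps of any orbit, $\|R-1\|^2\le0.094$ and $N_2\le0.03$.
\end{lemma}

\begin{proof}
Consider a step other than the first. Put $y=(d-d^-)/x$, $\bar u=(d+d^-)/(2x)$ and $\eta=\av{y^2}^{1/2}$. By Lemma \ref{apriori}, $\av{\bar u^2}^{1/2}\le1.02\sqrt{0.135}\le0.375$. Since $x^-=x+\ep d$,
\[
G_{ij}^--G_{ij}=x_ix_j\omega_{ij},\qquad\omega_{ij}=\ep(u_i+u_j)+\ep^2u_iu_j+y_i\bar u_j+\bar u_iy_j .
\]
The vectors $u,y,\bar u$ have mean zero, so the first term of $\omega$ is orthogonal to the others for the weights $x_ix_j$. Thus
\begin{equation}\label{omega}
\Omega^2:=\sum x_ix_j\omega_{ij}^2\le2a^2U+(a^2U+0.75\eta)^2\le0.024+(0.012+0.75\eta)^2 .
\end{equation}
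From $g^-=d+\ep x$ we get $r_i/x_i=\ep-\sum_jx_jB_{ij}\omega_{ij}$. Lemma \ref{bessel}(i), applied at the state $(x,x)$, gives $\av{(r/x-e)^2}\le\Omega^2/8$. In the next step $d'-d=(r-ex)+e^2d'$. By Lemma \ref{apriori}, the next value of $\eta$ is at most $1.04\,\Omega/\sqrt8+0.046\le\varphi(\eta)$, where
\[
\varphi(\eta)=0.368\sqrt{0.024+(0.012+0.75\eta)^2}+0.046 .
\]
The function $\varphi$ is an increasing contraction of $[0,\infty)$, and $\varphi(0.115)<0.114$. So eventually $\eta\le0.115$, and then $\Omega^2\le0.0337$ by \eqref{omega}.

Since $1-u_iu_j\ge0.36$, we get $\|R-1\|^2\le\Omega^2/0.36\le0.094$. Finally, $p^--p=x\odot(\ep u-y)$ and $q^--q=x\odot(\ep u+y)$. Hence $(\sigma_2)_{ij}=(\ep^2u_iu_j-y_iy_j)/(1-u_iu_j)$, and
\[
N_2^2\le(a^4U^2+\eta^4)/0.36<0.03^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Consider a step as in Lemma \ref{absorb}. Since $\|BR\|^2\le1.094/4$, we can take $b^2=0.274-a^2$ in Proposition \ref{Vstep}. Then
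\[
\frac b{1-a}\le\sqrt{\frac{0.274}{0.726}}\le0.615,\qquad ab\le0.137,\qquad D_\ep\ge0.75 .
\]
We have $N_2\le\min(s,0.03)\le\sqrt{0.03s}$ and $N\le2\sqrt{Us}\le2D_\ep\sqrt{0.135s}$. By \eqref{J} and Lemma \ref{key}(ii),
\[
J\le\frac{(1+a)bs+2NN_2+N_2^2}{D_\ep}\le(0.615+0.255+0.04)s=0.91s .
\]
The definition of $J$ and the bound $\|R^\perp\|^2\le0.094$ also give
\[
J\le\big(0.094+0.137\sqrt{0.094}\big)/0.75\le0.182 .
\]
Therefore $(1+J)^2\le1+2.182\cdot0.91s\le1+1.99s$. Proposition \ref{Vstep} and \eqref{Vold} now show that $V_t-V_{t+1}\ge s_t/100$ for all large $t$. By Lemma \ref{conv}(ii) the orbit converges, and by continuity its limit is a fixed point.
\end{proof}

\end{document}
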